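\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{notn}[defn]{Notation}
\newtheorem{rem}[defn]{Remark}
\newtheorem{exmpl}[defn]{Example}
\newcommand{\T}{{\cal T}}
\newcommand{\leaf}{{\downarrow}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\diamondsuit$\medskip}

\begin{document}

\begin{center}
{\Large\bf Intervals of the weak Bruhat order\\ on the faces of the associahedra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.} {\it Palacios and Ronco extended the Tamari order to all planar rooted trees, that is, to all faces of the associahedron. We count the intervals of this order, keeping track of the dimensions of the two end faces. Their generating series is obtained by a substitution from the series of the cells of the diagonal of the associahedron. It is algebraic, and we give it in parametric form. The number of intervals for trees with $n+1$ leaves is asymptotic to a constant times $\big((79+25\sqrt{10})/9\big)^n n^{-5/2}$. We also show that the order has dimension $n-1$.}
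\bigskip

{\bf Introduction.} Let $\T_n$ be the set of planar rooted trees with $n+1$ leaves. In \cite{LR}, J.-L. Loday and M. Ronco showed that these trees span the free dendriform trialgebra on one generator. P. Palacios and M. Ronco \cite{PR} then defined a partial order $\le_B$ on $\T_n$ for which each product of two trees is the sum over an interval. It is a quotient of an order on the faces of the permutahedron, which also appears in \cite{KLNPS}. A. Dermenjian, C. Hohlweg and V. Pilaud \cite{DHP} proved that both orders are lattices, as are their analogues for all finite Coxeter groups. Orders on the faces of nestohedra are compared in \cite{CDO}.

On binary trees, $\le_B$ is the Tamari order. F. Chapoton \cite{Ch} proved that it has $\frac{2(4n+1)!}{(n+1)!(3n+2)!}$ intervals, and similar formulas hold for the $m$-Tamari lattices \cite{BFP}. The Tamari order also describes the cellular diagonal of the associahedron (cf. \cite{SU}, \cite{MS}, \cite{MTTV}). The cells of this diagonal are the pairs of faces $(s,t)$ such that the largest vertex of $s$ is less than or equal to the smallest vertex of $t$. A. Bostan, F. Chyzak and V. Pilaud counted them by dimension in \cite{BCP}, which is the work closest to ours. Each such pair is an interval of $\T_n$, but the converse fails. We know of no earlier enumeration of all the intervals.

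The aims of this paper are to:
\begin{enumerate}
\item Describe $\le_B$ by integer coordinates, and deduce its order dimension.
\item Express the series of all intervals in terms of the series of the cells of the diagonal.
\item Compute this series. In particular, we prove that $\T_n$ has
$$I_n=\frac1n\,[y^{n-1}]\,(1-4y-6y^2)(1+y)^{2n}(1+6y+6y^2)^n$$
intervals, where $[y^k]$ extracts the coefficient of $y^k$.
\end{enumerate}

The three points are treated in Sections 1, 2 and 3 respectively. The use of an extra variable for the length of the left branch comes from \cite{Ch} and \cite{BFP}, and we solve the resulting equation by the method of \cite{BJ}.

The scope of the paper is limited. It settles the counting problem for associahedra by established methods. It does not settle that problem for permutahedra, nor any of the open structural conjectures on the weak order.

\section{Weak Bruhat order}

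All trees are planar and rooted, and each vertex has at least two children. Leaves are not counted as vertices. The only element of $\T_0$ is the leaf $\leaf$. We write $|t|=n$ for $t\in\T_n$, and $\bigvee(t^0,\dots,t^k)$ for the tree whose root has the subtrees $t^0,\dots,t^k$.

\subsection{The vectors of a tree}

\begin{notn}\rm Let $t\in\T_n$, with leaves numbered $0,\dots,n$ from left to right.
\begin{enumerate}
\item For a vertex or leaf $e$, we denote by $r(e)$ the last leaf of the subtree rooted at $e$.
\item For $1\le i\le n$, the {\it gap} $i$ lies between the leaves $i-1$ and $i$. It {\it belongs} to the nearest common ancestor $e_i$ of these two leaves.
\item We set $b_i(t):=r(e_i)$ and $a_i(t):=r(e)$, where $e$ is the child of $e_i$ just to the right of the gap $i$. Thus $i\le a_i\le b_i\le n$.
\item We set $d(t):=\#\{i: a_i(t)<b_i(t)\}$.
\end{enumerate}
\end{notn}

The equality $a_i=b_i$ holds exactly when $i$ is the last gap of its vertex. So $d(t)$ is $n$ minus the number of vertices, which is the dimension of the face $t$ of the associahedron.

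\begin{lem}\label{nest} In any tree, the following hold.
\begin{enumerate}
\item If $i<j\le a_i$, then $b_j\le a_i$.
\item If $i<j\le b_i$, then $b_j\le b_i$.
\item If $a_i<b_i$, then $a_i+1$ is the next gap of $e_i$.
\end{enumerate}
\end{lem}

\pf In the first case the leaves $j-1$ and $j$ both descend from the child of $e_i$ to the right of the gap $i$. In the second case they both descend from $e_i$. The third assertion follows from the definitions. \epf

Let $s/t$ be the tree obtained by grafting the root of $s$ on the leaf $0$ of $t$. This product is associative, with unit $\leaf$. The vector $a(s/t)$ is $a(s)$ followed by $a(t)$ with its entries increased by $|s|$, and the same holds for $b$.

A tree is {\it prime} if the leftmost child of its root is a leaf. By cutting along the left branch, every tree is written uniquely as a product $t=t_1/\cdots/t_k$ of prime trees. We put $\lambda(t):=k$. The {\it cuts} of $t$ are the $k+1$ numbers $|t_1|+\dots+|t_j|$, for $0\le j\le k$.

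\begin{lem}\label{cut} An integer $0\le m\le |t|$ is a cut of $t$ if and only if $b_i(t)\le m$ for all $i\le m$.
\end{lem}

\pf If $t=t'/t''$ with $|t'|=m$, the condition holds. If $m$ lies strictly between two consecutive cuts $m_1<m_2$, then the gap $i=m_1+1$ satisfies $i\le m$ and $b_i=m_2>m$. \epf

Let $t=t_1/\cdots/t_k$ with $k\ge1$, and write $t_1=\bigvee(\leaf,A,t^2,\dots,t^h)$. Put $C:=\bigvee(\leaf,t^2,\dots,t^h)$ if $h\ge2$, and $C:=\leaf$ if $h=1$. Define
$$\partial t:=A/C/t_2/\cdots/t_k,\qquad m:=|A|,\qquad m':=|A|+|C|.$$

\begin{lem}\label{del} For $n\ge1$, the map $t\mapsto(\partial t,m,m')$ is a bijection from $\T_n$ onto the set of triples formed by a tree of $\T_{n-1}$ and two of its cuts $m\le m'$ which are equal or consecutive. Moreover,
$$a_1(t)=m+1,\quad b_1(t)=m'+1,\quad a_{i+1}(t)=a_i(\partial t)+1,\quad b_{i+1}(t)=b_i(\partial t)+1,$$
and $\lambda(t)-1$ is the number of cuts of $\partial t$ larger than $m'$.
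\end{lem}

\pf The tree $A$ is arbitrary, while $C$ is either $\leaf$ or an arbitrary prime tree. Splitting $\partial t$ at the cuts $m$ and $m'$ recovers $A$, $C$ and $t_2/\cdots/t_k$. This gives the bijection and the last assertion. The formulas follow by reading off the leaves. \epf

By induction on $n$, a tree is therefore determined by its vectors $a$ and $b$.

\subsection{The order in coordinates}

The next definition restates the order of \cite{PR} in terms of local moves.

\begin{defn}\rm The weak Bruhat order $\le_B$ on $\T_n$ is generated by two increasing moves.
\begin{enumerate}
\item[(L)] Contract the edge between a vertex $e$ and its parent $f$, when $e$ is the leftmost child of $f$.
\item[(R)] Given a gap $i$ with $a_i<b_i$, gather all the children of $e_i$ to the right of $i$ under one new child of $e_i$.
\end{enumerate}
\end{defn}

The move (L) replaces $b_i$ by $r(f)$ for every gap $i$ of $e$. The move (R) replaces $a_i$ by $b_i$. No other coordinate changes.

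Refining every vertex of $t$ into a left comb gives a binary tree $\min(t)$, both of whose vectors equal $a(t)$. Refining into right combs gives a binary tree $\max(t)$, both of whose vectors equal $b(t)$. For binary trees these are the bracket vectors of Huang and Tamari \cite{HT}, and the Tamari order is the coordinatewise order on them. The following criterion is thus the comparison by smallest and largest vertices found in \cite{DHP}. We include a direct proof.

\begin{prop}\label{vec} For $s,t\in\T_n$, we have $s\le_B t$ if and only if $a(s)\le a(t)$ and $b(s)\le b(t)$ coordinatewise.
\end{prop}

\pf The moves increase the vectors, so the condition is necessary. Conversely, suppose that it holds and that $s\ne t$. It suffices to find a move on $s$ which preserves the inequalities.

Suppose first that some $i$ satisfies $a_i(s)<b_i(s)$ and $a_i(s)<a_i(t)$. Put $j=a_i(s)+1$. Lemma \ref{nest} gives
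$$b_i(s)=b_j(s)\le b_j(t)\le a_i(t),$$
so the move (R) at $i$ preserves the inequalities.

Otherwise, for every $j$,
\begin{equation}\label{star}
a_j(s)<b_j(s)\quad\Longrightarrow\quad a_j(t)=a_j(s).
\end{equation}
Then $a_j(s)<a_j(t)$ forces $b_j(s)=a_j(s)<b_j(t)$, so $b(s)\neq b(t)$. Let $i$ be the least index with $b_i(s)<b_i(t)$, and let $e$ be the vertex of $s$ to which $i$ belongs. By (\ref{star}) and the third part of Lemma \ref{nest}, consecutive gaps of $e$ belong to a common vertex of $t$. Hence $b_j(t)=b_i(t)$ for all gaps $j$ of $e$.

Since $r(e)<n$, the vertex $e$ has a parent $f$. Assume that $e$ is not the leftmost child of $f$, and let $j<i$ be the gap of $f$ just to the left of $e$. Then $a_j(t)\ge a_j(s)=r(e)\ge i$, and Lemma \ref{nest} gives $a_j(t)\ge b_i(t)>a_j(s)$. By (\ref{star}), $b_j(s)=a_j(s)<b_j(t)$. This contradicts the choice of $i$.

So $e$ is the leftmost child, and $k=r(e)+1$ is a gap of $f$. As $i<k\le b_i(t)$, we get
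$$r(f)=b_k(s)\le b_k(t)\le b_i(t).$$
The move (L) at $e$ therefore preserves the inequalities. \epf

\begin{cor}\label{fact} If $s\le_B t$, then every cut of $t$ is a cut of $s$. The trees below $t'/t''$ are exactly the trees $s'/s''$ with $s'\le_B t'$ and $s''\le_B t''$.
\end{cor}

\pf Apply Lemma \ref{cut} and Proposition \ref{vec}. \epf

The two vectors can be merged into one. Put $\kappa_i:=2a_i$ if $a_i=b_i$, and $\kappa_i:=2a_i+1$ otherwise. Recall that the dimension of a poset is the least number of chains in whose product it embeds.

\begin{thm} We have $s\le_B t$ if and only if $\kappa(s)\le\kappa(t)$ coordinatewise. For $n\ge2$, the poset $\T_n$ has dimension $n-1$.
\end{thm}

\pf We use induction on $n$. Let $(\partial s,m,m')$ and $(\partial t,l,l')$ be the triples of Lemma \ref{del}. Either condition implies $\partial s\le_B\partial t$, so we may assume this. Then $l$ and $l'$ are cuts of $\partial s$.

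If $m<l$, then $m'\le l\le l'$. If $m=l$, then $m'\le l'$ holds exactly when $m'=m$ or $l'>l$. So the pair of inequalities $m\le l$, $m'\le l'$ is equivalent to $\kappa_1(s)\le\kappa_1(t)$. This proves the first assertion.

As $\kappa_n$ is constant, the dimension is at most $n-1$. By Lemma \ref{del}, every choice of $a_i=b_i\in\{i,n\}$ for $1\le i<n$ is realized by a tree: take the first or the last cut at each step. These trees form a Boolean lattice of rank $n-1$, whose dimension is $n-1$. \epf

\section{Intervals and the diagonal}

An interval is a pair $(s,t)$ with $s\le_B t$.

\begin{defn}\rm The {\it overlap} of an interval $(s,t)$ is
$$c(s,t):=\#\{i:\ b_i(s)>a_i(t)\}.$$
\end{defn}

A pair of trees satisfies $\max(s)\le_B\min(t)$ if and only if $b(s)\le a(t)$, and this implies $s\le_B t$. So the cells of the diagonal of the associahedron are exactly the intervals of overlap $0$.

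\begin{notn}\rm We put
$$G(x):=\sum_{n\ge0}\ \sum_{s\le_B t\ {\rm in}\ \T_n} q^n\,u^{d(s)}v^{d(t)}z^{c(s,t)}x^{\lambda(s)},\qquad F:=G(1).$$
We denote by $D(q)$ the value of $F$ at $z=0$. It counts the cells of the diagonal.
\end{notn}

\begin{exmpl}\rm The poset $\T_2$ is a chain of three elements, with the corolla in the middle. Hence $F=1+q+(3+u+v+uvz)q^2+\cdots$.
\end{exmpl}

For a power series $H$ whose coefficients are polynomials in $x$, define
$$\Delta(H):=x\,\big((1+v)H(x)-v\big)\,\frac{(x+u)H(x)-(1+u)H(1)}{x-1}.$$
The numerator vanishes at $x=1$, so the coefficients of $\Delta(H)$ are again polynomials in $x$.

\begin{prop}\label{eq} The series $G$ satisfies
$$G=1+q\,\Delta(G)+uvz\,qF\,(G-1).$$
\end{prop}

\pf Let $P(x)$ be the contribution to $G(x)$ of the intervals $(s,t)$ with $t$ prime. The degree and the statistics $d$, $c$ and $\lambda$ are additive under $/$. So Corollary \ref{fact} gives $G=1/(1-P)$.

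Let $t$ be prime, with $\partial t=A/C$ as in Section 1. Then $a_1(t)=|A|+1$ and $b_1(t)=|t|$. By Lemma \ref{del}, Proposition \ref{vec} and Corollary \ref{fact}, a tree $s$ with triple $(\partial s,m,m')$ lies below $t$ if and only if
$$\partial s=s_A/s_C,\qquad s_A\le_B A,\qquad s_C\le_B C,\qquad m\le|A|.$$
The interval $(s_A,A)$ is arbitrary. The interval $(s_C,C)$ is either $(\leaf,\leaf)$ or an arbitrary interval with a prime upper end.

The gaps other than $1$ carry the weights in $q,u,v,z$ of these two intervals. The gap $1$ contributes a factor $q$. It also contributes $v$ if $C\ne\leaf$, $u$ if $m'>m$, and $z$ if $m'>|A|$.

Put $\alpha=\lambda(s_A)$ and $\gamma=\lambda(s_C)$, and let $m_0<m_1<\cdots$ be the cuts of $\partial s$, so that $m_\alpha=|A|$. There are three possibilities.
\begin{enumerate}
\item $m=m'=m_j$ with $0\le j\le\alpha$. Then $\lambda(s)=1+\alpha+\gamma-j$.
\item $m=m_j$ and $m'=m_{j+1}$ with $0\le j<\alpha$. Then $\lambda(s)=\alpha+\gamma-j$.
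\item $m=m_\alpha$ and $m'=m_{\alpha+1}$, which requires $C\neq\leaf$. Then $\lambda(s)=\gamma$. This is the only case with $m'>|A|$.
\end{enumerate}
Summing over $j$ and then over the two intervals, we obtain
$$P=q\,(1+vP)\left(x\,\frac{xG-F}{x-1}+ux\,\frac{G-F}{x-1}\right)+uvz\,qFP.$$
Multiply by $G$ and use $PG=G-1$. \epf

\begin{thm}\label{subst} The series of all intervals and the series of the cells of the diagonal are related by
$$F=D(p),\qquad\hbox{where}\quad p=\frac{q}{1-uvz\,qF}.$$
Consequently, for $0\le c<n$,
$$[q^nz^c]\,F=\frac{(uv)^c}{c+1}\binom{n-1}{c}\,[q^{n-c}]\,D(q)^{c+1}.$$
\end{thm}

\pf Let $J(q,x)$ be the value of $G$ at $z=0$. Proposition \ref{eq} says that
$$J=1+q\Delta(J)\qquad\hbox{and}\qquad G=1+p\Delta(G).$$
The series $p$ is divisible by $q$ and does not involve $x$. Since $\Delta$ preserves congruences modulo each power of $q$, the equation $H=1+p\Delta(H)$ has a unique solution. Both $G$ and $J(p,x)$ are solutions, so they are equal. Setting $x=1$ gives $F=D(p)$.

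It follows that $p=q\,(1+uvz\,pD(p))$. By Lagrange inversion,
$$[q^n]F=\frac1n\,[p^{n-1}]\,D'(p)\,\big(1+uvz\,pD(p)\big)^n.$$
The coefficient of $z^c$ on the right is
$$\frac{(uv)^c}{n}\binom nc[p^{n-1-c}]\,D'D^c=\frac{(uv)^c}{n}\binom nc\frac{n-c}{c+1}\,[p^{n-c}]\,D^{c+1},$$
which is the stated expression. \epf

\section{Enumeration}

\subsection{The generating series}

The series $D$ counts Tamari intervals with marked lower covers of the bottom and marked upper covers of the top. It is therefore a form of the refined enumerations of \cite{FH} and \cite{BCP}, and we claim no novelty for it. We derive the parametrization that we need.

\begin{prop}\label{D} Let $X$ and $Y$ be the unique power series in $p$ such that
\begin{equation}\label{XY}
\begin{aligned}
X&=p\,(1+X)\big(1+(1+v)X\big)\big(1+(1+u)Y\big)^2,\\
Y&=p\,(1+Y)\big(1+(1+u)Y\big)\big(1+(1+v)X\big)^2.
\end{aligned}
\end{equation}
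Then $D(p)=(1+X)\big(1-(1+u)Y^2\big)$.
\end{prop}

\pf We work over the field ${\mathbb Q}(u,v)$. Consider the following polynomials in the two variables $J$ and $x$:
$$K=(1+v)J-v,\qquad M=(x+u)J-(1+u)D(p),$$
$$Q=p\,xKM-(J-1)(x-1).$$
The equation $J=1+p\Delta(J)$ says that $Q(J(p,x),x)=0$.

After substituting $J=J(p,x)$, the condition $\partial Q/\partial J=0$ reads
$$x=1+p\,x\big((1+v)M+(x+u)K\big).$$
By iteration it has a unique solution $x=\xi$ in power series in $p$. Differentiating $Q(J(p,x),x)=0$ with respect to $x$ shows that $\partial Q/\partial x$ also vanishes at $\xi$. Thus, with $J,K,M$ now evaluated at $x=\xi$,
\begin{align}
p\,\xi KM&=(J-1)(\xi-1),\label{e1}\\
p\,\xi\big((1+v)M+(\xi+u)K\big)&=\xi-1,\label{e2}\\
p\,K(M+\xi J)&=J-1.\label{e3}
\end{align}
Subtract (\ref{e1}) from $\xi$ times (\ref{e3}), and subtract $1+v$ times (\ref{e1}) from $K$ times (\ref{e2}). As $K-(1+v)(J-1)=1$, we get
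$$J-1=p\,JK\xi^2,\qquad \xi-1=p\,\xi(\xi+u)K^2.$$
With $J=1+X$ and $\xi=1+(1+u)Y$, these are the equations (\ref{XY}).

Substituting the first of them into (\ref{e3}) gives $M=\xi(\xi-1)J$. Therefore
$$(1+u)D=(\xi+u)J-M=J\big(1+u-(\xi-1)^2\big),$$
and dividing by $1+u$ ends the proof. \epf

\begin{thm}\label{main} The series $F$ of the intervals of the weak Bruhat order on planar rooted trees is algebraic. It is determined by {\rm(\ref{XY})} together with
$$F=(1+X)\big(1-(1+u)Y^2\big),\qquad p=q\,(1+uvz\,pF).$$
In particular, for $n\ge1$,
$$\sum_{s\le_B t\ {\rm in}\ \T_n}u^{d(s)+d(t)}=\frac1n\,[y^{n-1}]\,\big(1-2(1+u)y-3(1+u)y^2\big)\,\varphi_u(y)^n,$$
where
$$\varphi_u(y)=(1+y)^2\big(1+(1+u)(2+u)\,y+(1+u)(1+2u)\,y^2\big).$$
\end{thm}

\pf The system follows from Theorem \ref{subst} and Proposition \ref{D}. After eliminating $F$, it is a polynomial system in $X,Y,p$ whose Jacobian is invertible at $X=Y=p=q=0$. So its solution without constant terms is unique and algebraic.

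Now let $v=u$ and $z=1$. The system (\ref{XY}) becomes symmetric, so $X=Y$ by uniqueness. Call this series $y$. Then
$$\frac yp=(1+y)\big(1+(1+u)y\big)^3,\qquad F=(1+y)\big(1-(1+u)y^2\big).$$
From $1/q=1/p+u^2F$ we get
$$\frac yq=(1+y)\Big(\big(1+(1+u)y\big)^3+u^2y\big(1-(1+u)y^2\big)\Big).$$
The large bracket equals
$$1+(3+3u+u^2)y+3(1+u)^2y^2+(1+u)(1+2u)y^3=\frac{\varphi_u(y)}{1+y}.$$
So $y=q\,\varphi_u(y)$. Since $dF/dy=1-2(1+u)y-3(1+u)y^2$, Lagrange inversion gives the formula. \epf

\begin{rem}\rm For $u=0$ only binary trees contribute. Then $\varphi_0=(1+y)^4$, and the formula gives Chapoton's numbers $1,3,13,68,\dots$
\end{rem}

\subsection{The number of intervals}

\begin{cor} The number of intervals of $(\T_n,\le_B)$ is
$$I_n=\frac1n\,[y^{n-1}]\,(1-4y-6y^2)(1+y)^{2n}(1+6y+6y^2)^n.$$
For $n=1,\dots,6$ it equals $1,\ 6,\ 49,\ 478,\ 5214,\ 61376$. There is a constant $C>0$ such that
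$$I_n\sim C\left(\frac{79+25\sqrt{10}}{9}\right)^n n^{-5/2}.$$
\end{cor}

\pf The formula is the case $u=1$ of Theorem \ref{main}. Write $\varphi=\varphi_1=1+8y+19y^2+18y^3+6y^4$. We have
$$\varphi-y\varphi'=(1+y)(1+3y)(1-4y-6y^2).$$
Its only positive root is $y_0=(\sqrt{10}-2)/6$, which is smaller than $1/3$. Since $6y_0^2=1-4y_0$,
$$\mu:=\frac{\varphi(y_0)}{y_0}=\frac{2(1+y_0)^3}{y_0}=\frac{79+25\sqrt{10}}9.$$

The polynomial $\varphi$ is nonlinear and has positive coefficients. By the singular inversion theorem \cite[Theorem VI.6]{FS}, the solution of $y=q\varphi(y)$ has $1/\mu$ as its only singularity of smallest modulus, and there
$$y=y_0-\beta\sqrt{1-\mu q}+O(1-\mu q),\qquad \beta=\sqrt{2\varphi(y_0)/\varphi''(y_0)}.$$

From $q=y/\varphi$ and $dF/dy=1-4y-6y^2$ we obtain
$$\frac{dF}{dq}=h(y),\qquad h(y):=\frac{(1+y)^3(1+6y+6y^2)^2}{1+3y}.$$
The function $h$ is analytic for $|y|<1/3$, and $|y(q)|\le y_0$ for $|q|\le1/\mu$. Moreover $h'(y_0)>0$, because $(1+6y+6y^2)/(1+3y)$ is increasing for $y\ge0$. So $dF/dq$ has a square-root singularity at $1/\mu$, and no other singularity of the same or smaller modulus. The transfer theorem \cite[Section VI.3]{FS} gives
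$$nI_n=[q^{n-1}]\frac{dF}{dq}\sim\frac{\beta\,h'(y_0)}{2\sqrt\pi}\,\mu^{n-1}n^{-3/2},$$
which is the stated estimate. \epf

\bigskip
\noindent{\bf Final comment.} The argument uses a special feature of trees. Once the first gap is removed, the ways of putting it back form a chain whose length depends only on the number of cuts. For the faces of the permutahedra we know no single statistic which plays this role, and we have no analogue of Theorem \ref{main}.

\end{document}
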